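\documentclass[preprint,1p,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\lvec}{\ensuremath{\lambda^{\mathrm{vec}}}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\denot}[1]{\llbracket #1\rrbracket}
\newcommand{\bit}[1]{\underline{#1}}
\newcommand{\Bool}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\recap}[2]{\medskip\noindent\textbf{Lemma~\ref{#2}} (#1)\textbf{.}}

\begin{document}
\begin{frontmatter}

\title{The Cost of Orthogonality in the Vectorial $\lambda$-Calculus}
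\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superposition of programs is usually deemed physical when its summands are
orthogonal, and one hopes that a physical program running in polynomial time
has a small quantum circuit. We refute this for programs that take a Boolean
function as an argument. We construct a well-typed term of the vectorial
$\lambda$-calculus, of size and running time polynomial in $n$, which calls its
argument twice and denotes an isometry for every Boolean function. It is a sum
of $2^n$ exactly orthogonal terms, each of which has a two-query circuit. Yet
approximating its output distribution takes $\Theta(2^{n/2})$ quantum queries.
The lower bound holds for almost every argument, even with $2^n$ qubits of
advice about it. For preparing the output state the gap is nearly maximal. If
the truth table of the argument has $N$ entries, a constant number of calls can
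cost $N^{1-\varepsilon}$ queries, and polylogarithmically many calls can cost
$\Omega(N/\log^3N)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Orthogonality and compilation}
In the linear-algebraic $\lambda$-calculus of Arrighi and Dowek~\cite{Lineal},
any linear combination of programs is a program. Arrighi, D\'iaz-Caro and
Valiron~\cite{Vec} gave it a type system, obtaining the vectorial
$\lambda$-calculus \lvec. They proposed, as the next step, to develop a notion
of orthogonality for terms and to validate it by a compilation into quantum
circuits. The two halves of this programme have fared differently.
\begin{itemize}
\item \emph{Orthogonality} now has a standard definition. Two terms are
orthogonal if they reduce to orthogonal vectors, whatever values their free
variables receive. Variants of this condition, which goes back to
QML~\cite{QML}, ensure that programs denote
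isometries~\cite{Sphere,S1,PUNQ,QTRS}.
\item \emph{Compilation} has been achieved for syntactically restricted
languages, see for instance~\cite{Qunity,FOQ,QTRS}. For terms whose unitarity
is a semantic fact, Valiron~\cite{HDR} lists it as a direction for research.
D\'iaz-Caro, Hainry, P\'echoux and Silva~\cite{PUNQ} describe as a major
problem the design of languages that guarantee both unitarity and polynomial
running time, so that efficient compilation is possible at least in principle.
\end{itemize}
The underlying question is whether these two guarantees suffice. If they did,
superposing orthogonal programs would be just another way of writing quantum
circuits.

\subsection{Another motivation: polynomials and query algorithms}
The same question can be asked without any $\lambda$-calculus. After $T$
queries to $x\in\{\pm1\}^N$, the state of a quantum algorithm is a polynomial
in $x$ of degree at most $T$, and it has norm one for every $x$. These two
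facts are the basis of the polynomial method~\cite{BBCMW}. Conversely, can
every low-degree polynomial map from the cube to a unit sphere be realised
with few queries? A norm-preserving term that calls its argument $c$ times
denotes such a map, of degree at most $c$.

\subsection{The setting}
Our programs take a Boolean function $f$ as an argument, as the algorithms of
Deutsch and Grover do. No promise is made about $f$. A circuit for such a
program accesses $f$ through the usual query gate. We allow it constant error,
garbage, and any amount of computation between queries. The lower bounds are
unconditional in this model. They are not lower bounds for circuits without
query gates.

\subsection{Our contributions: The lower bounds}
The results can be summarised in one sentence.
\begin{quote}
A short program can sum orthogonal terms that are all easy to compile, and be
itself about as hard to compile as a program can be.
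\end{quote}
More precisely, we construct explicit well-typed terms of polynomial size and
running time, isometric for every $f$, with the following properties.
\begin{itemize}
\item With two calls to $f$, a sum of $2^n$ orthogonal terms needs
$\Theta(2^{n/2})$ queries, even if only its measurement statistics have to be
approximated (Theorem~\ref{thm:sampling}). For almost every $f$, circuits
tailored to that $f$ still need exponential size
(Corollary~\ref{cor:circuits}).
\item Let $N$ be the size of the truth table of $f$. Preparing the output state
can take $N^{1-\varepsilon}$ queries for a term with $O(\varepsilon^{-3})$
calls, and $\Omega(N/\log^3N)$ queries for a term with $O(\log^3N)$ calls
(Theorem~\ref{thm:state} and Corollary~\ref{cor:maximal}). Reading the whole
table takes $N$ queries.
\item Two calls is the least number for which this can happen
(Proposition~\ref{prop:one}). The overhead in queries also disappears if the
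summands stay orthogonal when given \emph{different} arguments
(Proposition~\ref{prop:uniform}).
\end{itemize}
Thus the standard notion of orthogonality does not by itself permit efficient
compilation, and the polynomial method has no converse for states or samples,
already in degree two.

\subsection{Directly related works}
Our terms perform a kind of \emph{index erasure}. In the original problem one
prepares the superposition of the values of an injective function. Tight
bounds for it are due to Ambainis, Magnin, Roetteler and Roland~\cite{AMRR}
and to Lindzey and Rosmanis~\cite{LR}. There, orthogonality is a promise. The
corresponding term does not preserve the norm on other functions, so a sound
test of unitarity rejects it. The point of our construction is to remove the
promise.

Ambainis and Belovs~\cite{AB} separated the degree of bounded polynomials
exponentially from quantum query complexity. Ben-David and Kundu~\cite{BK}
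extended this to approximate nonnegative degree and to total search problems.
Their average-case argument is the closest precedent for
Theorem~\ref{thm:sampling}. Over Boolean variables, the degrees in these works
are logarithmic or polylogarithmic. Here the amplitudes have degree two, the
normalisation is exact, and the polynomial is given by a short program. In a
different model, that of scalar polynomials in $N$ commuting block-encoded
operators, Wang et al.~\cite{Wang} obtain a gap of $\Omega(N^{1/12})$ between
the order of a sum-of-squares certificate and the number of queries. Yuan,
Villanyi and Carbin~\cite{YVC} identify obstacles to running the reduction
steps of a calculus in superposition. Our bounds apply to every way of
reproducing the result.

Several tools come from elsewhere. The near-orthogonality in
Section~\ref{sec:family} is Lindsey's lemma, in the form used for two-source
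extractors~\cite{CG,DEOR}. The analysis of queries is in the spirit of
Zhandry's recording technique~\cite{Zhandry}, and its counting of almost
complete tuples follows the lower bound of Belovs and \v{S}palek for
$k$-sum~\cite{BS}. The test applied to samples is a truncated linear
cross-entropy score, cf.~\cite{Kretschmer}. Advice is handled by salting and a
moment argument, following Chung, Guo, Liu and Qian~\cite{CGLQ} and
Liu~\cite{Liu}; see also~\cite{HJL}. We prove the versions that we need.

\subsection{Plan of the paper}
Section~\ref{sec:terms} describes the terms and the model of compilation.
Section~\ref{sec:family} constructs the orthogonal family.
Sections~\ref{sec:state} and~\ref{sec:sampling} prove the lower bounds for
states and for samples. Section~\ref{sec:interpretation} discusses their
sharpness and scope. Proofs omitted from the main text are in the appendices.

\section{The terms}\label{sec:terms}

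We need only a small part of \lvec~\cite{Vec}. Basis terms and terms are given by
\[
\ve b::=x\mid\lambda x.\ve t,\qquad
\ve t,\ve r::=\ve b\mid(\ve t)\,\ve r\mid\ve 0\mid\alpha\cdot\ve t\mid\ve t+\ve r .
\]
The rule $(\lambda x.\ve t)\,\ve b\to\ve t[\ve b/x]$ applies to basis terms
$\ve b$. The other rules simplify linear combinations and distribute
application over them, on both sides. We write $(\ve t)\,\ve r_1\cdots\ve r_k$
for iterated application.

Types are built as linear combinations of \emph{unit types}, which include the
types of System~F. Besides the rules of System~F, we use the rules giving
$\alpha\cdot\ve t$ the type $\alpha\cdot T$ and $\ve t+\ve r$ the type $T+R$,
the evident equivalences between linear combinations of types, and this
instance of arrow elimination:
\begin{equation}\label{eq:elim}
\frac{\Gamma\vdash\ve t:\alpha\cdot(U\to T)\qquad\Gamma\vdash\ve r:\beta\cdot U}
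{\Gamma\vdash(\ve t)\,\ve r:(\alpha\beta)\cdot T}.
\end{equation}

\subsection{Booleans and path terms}
The Booleans $\bit0=\lambda x.\lambda y.x$ and $\bit1=\lambda x.\lambda y.y$
have type $\Bool=\forall X.X\to X\to X$. A tuple
$\langle a_1,\dots,a_\ell\rangle=\lambda y.(y)\,a_1\cdots a_\ell$ of Booleans
has type $\Bool_\ell=\forall X.(\Bool\to\dots\to\Bool\to X)\to X$. We identify
it with a basis vector of $\mathbb C^{2^\ell}$. The \emph{coins} are the two
terms $\ket\pm=\frac1{\sqrt2}\cdot(\bit0\pm\bit1)$.

A closed basis term $\ve f$ \emph{represents} $f:\{0,1\}^q\to\{0,1\}$ if
$(\ve f)\,\bit{a_1}\cdots\bit{a_q}\to^*\bit{f(a)}$ for all $a$. We call $a$ an
\emph{address}. We write $N=2^q$ and $x_a=(-1)^{f(a)}$, and we let
$\mathcal F_q$ be the type $\Bool\to\dots\to\Bool$ with $q$ arguments.

\begin{definition}
Straight-line terms are generated by
\[
\ve e::=\langle a_1,\dots,a_\ell\rangle\mid(\lambda v.\ve e)\,\ve u,\qquad
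\ve u::=\bit0\mid\bit1\mid(a_1)\,a_2\,a_3\mid(f)\,a_1\cdots a_q,
\]
where $v$ and the $a_i$ are variables other than $f$. A \emph{path term} is a
closed term
\[
\ve t=\lambda f.\lambda s_1\dots\lambda s_\sigma.
(\lambda c_1\dots\lambda c_h.\ve e)\,\ve k_1\cdots\ve k_h,
\]
where $\ve e$ is straight-line and the $\ve k_i$ are coins. Its \emph{calls}
are the occurrences of $f$ in $\ve e$.
\end{definition}

A path term runs a classical straight-line program on a superposition of coin
values. Let $\mathrm{out}(f,s,c)\in\{0,1\}^\ell$ be the result of that program,
and put
\[
\denot{\ve t}(f,s)=2^{-h/2}\sum_{c\in\{0,1\}^h}\epsilon(c)\,\ket{\mathrm{out}(f,s,c)},
\qquad\epsilon(c)=\prod_{i:\,\ve k_i=\ket-}(-1)^{c_i}.
\]

\begin{lemma}[Typing and reduction]\label{lem:typing}
A path term $\ve t$ has type
$\mathcal F_q\to\Bool\to\dots\to\Bool\to\alpha\cdot\Bool_\ell$ for some scalar
$\alpha$. If $\ve f$ represents $f$, then
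$(\ve t)\,\ve f\,\bit{s_1}\cdots\bit{s_\sigma}\to^*\denot{\ve t}(f,s)$. Each
summand undergoes $O(|\ve t|)$ $\beta$-steps, apart from the evaluation of the
calls.
\end{lemma}

A path term of polynomial size thus runs in polynomial time, under the usual
convention that summands reduce in parallel~\cite{PUNQ,QTRS}. We call $\ve t$
\emph{isometric} if, for \emph{every} $f$, the vectors $\denot{\ve t}(f,s)$
with $s\in\{0,1\}^\sigma$ are orthonormal. For $\sigma=0$ this says that
$\denot{\ve t}(f)$ is always a unit vector.

\subsection{Relation to circuits}
The query gate is $O_f\ket{a,b}=\ket{a,b\oplus f(a)}$. For a set $W$ of wires,
let $\mathrm{Er}_W$ be the linear map that deletes the bits in $W$ from each
basis vector. A term can apply this map simply by not using some variables.

\begin{lemma}[Circuits with erasure]\label{lem:erasure}
Let $C$ be a circuit of NOT, CNOT, Toffoli, Hadamard and query gates, and let
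$W$ be a set of its wires. One can compute in polynomial time a path term
$\ve t$, with one call for each query gate, such that
$\denot{\ve t}(f,s)=(\mathrm{Er}_W\,C\ket{s,0\dots0})\otimes\ket-$.
\end{lemma}

The target of a compilation is a \emph{$T$-query algorithm}. It has a
finite-dimensional workspace $\Hil$ and alternates $T$ query gates with
arbitrary unitaries that do not depend on $f$. At the end it discards
everything but an output register. As usual, this covers controlled queries,
randomness and intermediate measurements. The initial state does not depend on
$f$, unless the algorithm has \emph{advice}. In that case one register starts
in an arbitrary state depending on $f$, but not on the input $s$.

\section{The orthogonal family}\label{sec:family}

\subsection{Intuitions}
We look for states $\varphi_J(f)$ that are orthogonal for every $f$, but whose
label $J$ is hard to recover. Writing $J$ into the state would give
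orthogonality, but a circuit could then read $J$ and erase it. Using only
random signs drawn from $f$ would hide $J$, but all the states would coincide
for constant $f$.

We do something in between. The state has two registers $k$ and $l$. It
carries a bilinear phase in $(k,l)$ determined by $J$, masked by a product of a
sign depending on $k$ and a sign depending on $l$. Random masks hide the phase.
On the other hand, no mask of product form can cancel a nondegenerate bilinear
phase. Different labels therefore give almost orthogonal states, for every $f$.

The remaining overlap is a small multiple of the inner product of two unit
vectors, both easy to prepare. We give one of these vectors to each of the two
states, in a place reserved for that pair of labels, and so cancel the overlap
exactly.

\subsection{Formalisation}
Fix integers $d,r\ge1$ and an even integer $n\ge2$. Put
\[
p=dn,\qquad\Lambda=2^p,\qquad K=\Lambda^2 .
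\]
A \emph{label} is a tuple $J=(j_1,\dots,j_d)$ of $n$-bit strings. There are
$\Lambda$ labels, which we order lexicographically. Let $\F$ be the field with
$K$ elements, identified with $\{0,1\}^{2p}$ through a polynomial basis. Such a
representation can be computed in polynomial time~\cite{Shoup}. We write $*$
for the product in $\F$, and $k\cdot l$ for the dot product of bit strings
modulo~$2$. A label is viewed as an element of $\F$ by appending $p$ zeros.

\subsubsection{The states}
For now, let $X_J,Y_J:\F\to\{\pm1\}$ be arbitrary functions. Let $\mathsf H$ be
the Hadamard transform on $2p$ qubits and let $e=K^{-1/2}\sum_k\ket k$. For
every label $J$, and for labels $I<J$, define
\begin{align*}
\psi_J&=\frac1K\sum_{k,l\in\F}(-1)^{(J*k)\cdot l}X_J(k)Y_J(l)\,\ket{k,l},\\
u_{IJ}&=\frac1{\sqrt K}\sum_{k\in\F}X_I(k)X_J(k)\,\ket{(I+J)*k},\qquad
w_{IJ}=\frac1{\sqrt K}\sum_{l\in\F}Y_I(l)Y_J(l)\,\mathsf H\ket l .
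\end{align*}
Then, for every label $I$, put
\begin{align*}
\eta_I&=\frac1{\sqrt\Lambda}\Big(\sum_{J>I}u_{IJ}\otimes\ket{I,J}
-\sum_{J<I}w_{JI}\otimes\ket{J,I}+e\otimes\ket{I,I}\Big),\\
\varphi_I&=\frac1{\sqrt2}\big(\ket0\otimes\psi_I+\ket1\otimes\eta_I\big).
\end{align*}
Both $\psi_I$ and $\eta_I$ are vectors on $4p$ qubits.

\begin{lemma}[Orthogonality]\label{lem:orth}
For all functions $X_J$ and $Y_J$, the vectors $\varphi_J$ are orthonormal.
\end{lemma}
\begin{proof}
Let $I<J$. Multiplication by $I+J\neq0$ permutes $\F$, so $u_{IJ}$ is a unit
vector. So is $w_{IJ}$, and hence so are all the $\psi_I$, $\eta_I$ and
$\varphi_I$. Since $\bra a\mathsf H\ket l=K^{-1/2}(-1)^{a\cdot l}$,
\[
\langle\psi_I,\psi_J\rangle
=\frac1{K^2}\sum_{k,l}(-1)^{((I+J)*k)\cdot l}X_I(k)X_J(k)Y_I(l)Y_J(l)
=\frac{\langle u_{IJ},w_{IJ}\rangle}{\sqrt K}.
\]
The only value of the last register shared by $\eta_I$ and $\eta_J$ is $(I,J)$.
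Hence $\langle\eta_I,\eta_J\rangle=-\langle u_{IJ},w_{IJ}\rangle/\Lambda$. As
$\Lambda=\sqrt K$, the two contributions cancel.
\end{proof}

\subsubsection{The masks}
We now draw the signs from $f$. Let $w=\lceil3p/r\rceil$. For a label $J$ and
$k\in\F$, pad the $3p$-bit string $(J,k)$ with zeros and cut it into $r$ pieces
$[J,k]_1,\dots,[J,k]_r$ of $w$ bits each. An address has five fields
\[
(t,j,c,i,v)\in\{1,\dots,d\}\times\{0,1\}^n\times\{0,1\}\times\{1,\dots,r\}\times\{0,1\}^w,
\]
so that its length is
\begin{equation}\label{eq:q}
q=\lceil\log_2d\rceil+n+1+\lceil\log_2r\rceil+\lceil3dn/r\rceil .
\end{equation}
We set
\[
X_J(k)=\prod_{t=1}^d\prod_{i=1}^rx_{(t,j_t,0,i,[J,k]_i)},\qquad
Y_J(l)=\prod_{t=1}^d\prod_{i=1}^rx_{(t,j_t,1,i,[J,l]_i)} .
\]

\begin{lemma}[The summands are easy]\label{lem:easy}
There is a circuit, with gates as in Lemma~\ref{lem:erasure} and exactly $2dr$
query gates, that maps $\ket I\ket0$ to $\ket I\otimes\varphi_I(f)$ for all $I$
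and $f$, and returns its ancillas to zero. It can be computed in time
polynomial in $n$, $d$ and $r$.
\end{lemma}

\subsubsection{The sum}
Precede this circuit by Hadamard gates on the label register, and apply
Lemma~\ref{lem:erasure} to erase the label and the ancillas. We obtain a path
term $\ve t_{n,d,r}$ of polynomial size, with $2dr$ calls, such that
\[
\denot{\ve t_{n,d,r}}(f)=\Phi(f)\otimes\ket-,\qquad
\Phi(f)=\frac1{\sqrt\Lambda}\sum_J\varphi_J(f).
\]
It is isometric by Lemma~\ref{lem:orth}. Replacing the $p$ coins of the label
by the bits of $J$ gives a term for the summand $\varphi_J(f)\otimes\ket-$.

\subsection{Example: The term with two calls}\label{sec:twocalls}
Take $d=r=1$. There are $2^n$ labels, addresses have $4n+1$ bits, and each
$X_J(k)$ and $Y_J(l)$ is a single value of $f$. We add an input
$s\in\{0,1\}^{3n}$, which is prefixed to every address and kept in the output.
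This gives an isometric path term $\ve t_n$ with two calls and $q=7n+1$. Writing
$f_s(a)=f(s,a)$, we have
\[
\denot{\ve t_n}(f,s)=\ket s\otimes\Phi(f_s)\otimes\ket- .
\]
The input $s$ matters only against algorithms with advice, which could
otherwise be handed the output.

\section{Preparing the state}\label{sec:state}

\subsection{The lower bound}
From now on $f$ is uniformly random. If an algorithm outputs the mixed state
$\rho(f)$, its \emph{average fidelity} with $\Phi$ is
$\Ex_f\bra{\Phi(f)}\rho(f)\ket{\Phi(f)}$. We ignore the extra qubit $\ket-$,
since discarding it cannot decrease the fidelity.

\begin{theorem}[States]\label{thm:state}
A $T$-query algorithm that prepares the output of $\ve t_{n,d,r}$ with average
fidelity at least $2/3$ satisfies
\[
T+1\ \ge\ \tfrac1{28}\,2^{nd/(d+1)} .
\]
\end{theorem}

\begin{corollary}\label{cor:maximal}
There are isometric path terms, of size polynomial in $\log N$, whose output
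can be prepared with average fidelity $2/3$ only by making
\begin{enumerate}
\item at least $N^{1-\varepsilon}$ queries, although the term has
$O(\varepsilon^{-3})$ calls, for any fixed $0<\varepsilon<1$;
\item $\Omega(N/\log^3N)$ queries, although the term has $O(\log^3N)$ calls.
\end{enumerate}
In both cases $N$ can be taken arbitrarily large.
\end{corollary}
\begin{proof}
For the first item take $d=\lceil3/\varepsilon\rceil$ and $r=3d^2$. There are
$6d^3$ calls, and~\eqref{eq:q} gives $q=n(1+1/d)+O_d(1)$. Thus
\[
\frac{nd}{d+1}=\Big(\frac d{d+1}\Big)^2q-O_d(1)\ \ge\ \Big(1-\frac2d\Big)q-O_d(1),
\]
which suffices for large $n$. For the second item take $d=n$ and $r=3n^2$.
There are $6n^3$ calls, $N=\Theta(n^32^n)$, and $T+1\ge2^n/56$.
\end{proof}

\subsection{Prerequisites to the proof}
Let the \emph{block} $B(t,j)$ be the set of addresses that begin with $(t,j)$.
The blocks with a given $t$ form \emph{row} $t$. Any remaining addresses form
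one more block. We use only the following property of a query.
\begin{quote}
(Q) The workspace is an orthogonal sum $\Hil=\bigoplus_B\Hil_B$ over the
blocks. The query preserves each $\Hil_B$ and acts on it by a unitary that
depends only on the restriction of $f$ to $B$.
\end{quote}

We regard the state of an algorithm as a function $f\mapsto v(f)\in\Hil$, with
the norm $\|v\|^2=\Ex_f\|v(f)\|^2$. Let $E_B$ be the operator that averages
over the values of $f$ on $B$. The $E_B$ are commuting orthogonal projections.
For a set $S$ of blocks put
\[
\Pi_S=\prod_{B\in S}(1-E_B)\prod_{B\notin S}E_B .
\]
The $\Pi_S$ are mutually orthogonal projections with sum $1$. We say that $S$
\emph{occurs} in $v$ if $\Pi_Sv\ne0$.

\begin{lemma}[Sparsity]\label{lem:sparse}\leavevmode
\begin{enumerate}
\item After at most $T$ queries, every set occurring in the state has at most
$T$ blocks.
\item If each set $S$ occurs in at most $\nu$ of the vectors $y_J$, then
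$\|\sum_Jy_J\|^2\le\nu\sum_J\|y_J\|^2$.
\end{enumerate}
\end{lemma}

For $z=(k,l)\in\F^2$ write
\[
g_{z,J}=(-1)^{(J*k)\cdot l}X_J(k)Y_J(l),
\qquad\text{so that}\qquad\psi_J=\frac1K\sum_zg_{z,J}\ket z .
\]
We also view $g_{z,J}$ as a multiplication operator. The masks were chosen to
have the following property.
\begin{quote}
(M) We have $g_{z,J}=\pm\prod_{t=1}^d\chi^t_{z,J}$, where the sign does not
depend on $f$ and $\chi^t_{z,J}$ is a nonconstant multilinear monomial in the
variables of $B(t,j_t)$. For each $t$, the monomial $\chi^t_{z,J}$ determines
both $z$ and $J$.
\end{quote}
Indeed, $\chi^t_{z,J}$ consists of $2r$ distinct variables, whose addresses
list the pieces of $(J,k)$ and of $(J,l)$. Finally, define
\[
C_J=\prod_{t=1}^d\big(1-E_{B(t,j_t)}\big),\qquad
\Gamma_z=\sum_J(1-C_J)\,g_{z,J}.
\]
The operator $\Gamma_z$ keeps the part of $g_{z,J}v$ in which the dependence on
at least one block of $J$ has been cancelled. The key fact is that queries
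build up this part slowly, even when we sum over all $z$.

\begin{lemma}[Progress]\label{lem:progress}
Suppose that an algorithm starts in a unit vector independent of $f$ and makes
$T$ queries satisfying~(Q). Then its final state $v$ satisfies
\[
\Big(\sum_z\|\Gamma_zv\|^2\Big)^{1/2}\le2T\,(T+1)^{(d-1)/2}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:state}}
Write $\Phi=(\ket0\otimes\psi+\ket1\otimes\eta)/\sqrt2$, where
$\psi=\Lambda^{-1/2}\sum_J\psi_J$. By~(M), for fixed $z$ the functions
$g_{z,J}$ are orthonormal, so $\Ex\|\psi\|^2=1$. Since $\Phi$ is a unit
vector, also $\Ex\|\eta\|^2=1$.

Let $v$ be the final state, before anything is discarded. Applying bras to the
output register, put
\[
v_z=(\bra{0,z}\otimes1)\,v,\qquad
y_J=(\bra0\otimes\bra{\psi_J}\otimes1)\,v=\frac1K\sum_zg_{z,J}\,v_z ,
\]
and let $\delta=\Lambda^{-1/2}\|\sum_Jy_J\|$. The square root of the average
fidelity is $\|(\bra\Phi\otimes1)v\|$. As $\|v(f)\|=1$ for every $f$, this is
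at most $(\delta+1)/\sqrt2$. Therefore $\delta\ge\sqrt{4/3}-1>1/7$.

We bound $\delta$ by splitting $y_J$ as $(1-C_J)y_J+C_Jy_J$. There are $K^2$
values of $z$, and $\Gamma_z$ commutes with $\bra{0,z}\otimes1$. So the
Cauchy--Schwarz inequality and Lemma~\ref{lem:progress} give
\[
\Big\|\sum_J(1-C_J)y_J\Big\|=\frac1K\Big\|\sum_z\Gamma_zv_z\Big\|
\le\Big(\sum_z\|\Gamma_zv\|^2\Big)^{1/2}\le2T(T+1)^{(d-1)/2}.
\]
Multiplication by $g_{z,J}$ involves only one block in each row. Hence a set
$S$ occurring in some $y_J$ has at most $T+1$ blocks in each row. If $S$ occurs
in $C_Jy_J$, it also contains $B(t,j_t)$ for every $t$. So each $S$ occurs in
at most $(T+1)^d$ of the vectors $C_Jy_J$. Moreover,
$y_J=\sqrt2\,(\bra{\varphi_J}\otimes1)v'$, where $v'$ is the part of $v$ whose
first output bit is~$0$. Lemma~\ref{lem:orth} and Bessel's inequality then give
$\sum_J\|y_J\|^2\le2$. By Lemma~\ref{lem:sparse},
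\[
\Big\|\sum_JC_Jy_J\Big\|\le\sqrt2\,(T+1)^{d/2}.
\]
Adding the two bounds yields $1/7<\delta\le4(T+1)^{(d+1)/2}\,2^{-dn/2}$. Thus
$T+1\ge28^{-2/(d+1)}2^{nd/(d+1)}$, which proves the theorem.\qed

\section{Sampling the output}\label{sec:sampling}

One might ask a compiler to reproduce only what is observed, namely the result
of measuring the output in the computational basis. For the term $\ve t_n$ of
Section~\ref{sec:twocalls}, this is no easier. The \emph{sampling error} of an
algorithm on $f$ is the total variation distance between its measured output
and the measured output of $\ve t_n$, averaged over the input $s$.

\begin{theorem}[Samples]\label{thm:sampling}
Let $n\ge22$ be even.
\begin{enumerate}
\item Consider an algorithm with at most $2^{n/2}/250$ queries and at most
$2^n$ qubits of advice. For all but a fraction $2^{-n}$ of the functions $f$,
its sampling error exceeds $1/10$, whatever the advice.
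\item There is a circuit with $O(2^{n/2})$ queries and
$2^{n/2}\,\mathrm{poly}(n)$ gates that prepares $\denot{\ve t_n}(f,s)$ with
fidelity at least $1-2^{-n}$, for all $f$ and $s$.
\end{enumerate}
\end{theorem}

We first treat a single input and no advice. Let $d=r=1$ and $m=2^n$, and put
\[
M_z=\frac1{\sqrt m}\sum_Jg_{z,J}.
\]
By~(M), $M_z$ is a normalised sum of $m$ independent uniform signs. Measuring
$\Phi(f)$ gives a pair $(b,z)$, and the outcome $(0,z)$ has probability
$M_z^2/(2K^2)$. The term thus favours the $z$ for which $M_z^2$ is large. We
detect this with the \emph{score}
\[
\theta_f(0,z)=\tfrac14\min(M_z^2,4),\qquad\theta_f(1,z)=\tfrac14 .
\]
It takes values in $[0,1]$. For a fixed outcome it depends on at most $2m$
values of $f$.

\begin{lemma}[Score of the term]\label{lem:scoreterm}
If $m\ge32$, the expected score of a measurement of $\Phi(f)$, for uniform $f$,
is at least $3/8$.
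\end{lemma}

\begin{lemma}[Score of an algorithm]\label{lem:scorealg}
For an algorithm as in Lemma~\ref{lem:progress} and uniform $f$, the expected
score is at most $\frac14(1+5T/\sqrt m)^2$.
\end{lemma}

Now restore the input $s$, and consider an algorithm as in the first item of
the theorem. For each $f$ and $s$ there is an operator $0\le Q_s(f)\le1$ on the
advice register such that, with advice $\rho$, the expected value of
$\theta_{f_s}$ is $\tr(Q_s(f)\rho)$. Let $Q(f)$ be the average of $Q_s(f)$ over
$s$. The best advice for $f$ achieves the average score $\|Q(f)\|$.

\begin{lemma}[Advice]\label{lem:advice}
$\Pr_f\big[\|Q(f)\|\ge0.273\big]\le e^{-m/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
The $m^3$ functions $f_s$ are independent. By Lemma~\ref{lem:scoreterm} and
Hoeffding's inequality, the score of $\ve t_n$ averaged over $s$ is at least
$0.374$, except with probability $\exp(-2\cdot10^{-6}m^3)$ over $f$. By
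Lemma~\ref{lem:advice}, the average score of the algorithm is below $0.273$ for
every advice, except with probability $e^{-m/2}$. As $m\ge2^{22}$, these two
probabilities sum to less than $1/m$. The expectations of a $[0,1]$-valued
function under two distributions differ by at most their total variation
distance. This proves the first item.

For the second item, run the circuit of Lemma~\ref{lem:easy} for $f_s$, with
Hadamard gates on the label register before and after it. The component of the
result with label $0$ is exactly $m^{-1/2}\Phi(f_s)$. Amplitude
amplification~\cite{BHMT} raises a known success probability $1/m$ to at least
$1-1/m$, using the circuit and its inverse $O(\sqrt m)$ times.
\end{proof}

\begin{corollary}\label{cor:circuits}
Fix a finite gate set, and let $n$ be even and large. For all but a fraction
$2^{-n}$ of the functions $f$, every circuit made of these gates and query
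gates, with sampling error at most $1/10$ on $f$, has more than $2^{n/2}/250$
gates. The circuit may depend arbitrarily on $f$.
\end{corollary}
\begin{proof}
A circuit with at most $2^{n/2}/250$ gates has a description of
$2^{n/2}\mathrm{poly}(n)\le2^n$ bits. Apply Theorem~\ref{thm:sampling} to the
algorithm that receives such a description as advice and runs it, with one
controlled query per gate.
\end{proof}

\section{Interpretation of the bounds}\label{sec:interpretation}

\subsection{Sharpness}
The number of calls in Theorem~\ref{thm:sampling} cannot be reduced.

\begin{proposition}\label{prop:one}
If $\ve t$ is an isometric path term with one call, then for each $s$ the state
$\denot{\ve t}(f,s)$ can be prepared exactly with one query.
\end{proposition}
\begin{proof}
For each choice of coins, the output depends on one fixed value of $f$. So
$\denot{\ve t}(f,s)=v_\emptyset+\sum_ax_av_a$ for some real vectors
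$v_\emptyset$ and $v_a$. The squared norm is constant in $x$, and comparing
coefficients shows that these vectors are pairwise orthogonal. One query
prepares $\|v_\emptyset\|\ket\emptyset+\sum_ax_a\|v_a\|\ket a$, and a fixed
isometry maps this to the required state.
\end{proof}

It is also essential that the output is long. For a term with $c$ calls, the
probability of a fixed event is a $[0,1]$-valued polynomial of degree at most
$2c$. By a theorem of Dinur, Friedgut, Kindler and O'Donnell~\cite{DFKO}, it is
within mean square distance $\varepsilon$ of a function of
$2^{O(c)}/\varepsilon^2$ values of $f$. So each single output bit of $\ve t_n$
can be imitated on most $f$, to any constant accuracy, with a constant number
of classical queries.

\subsection{\lvec\ and type systems for unitarity}
The sum $\Phi$ can be written as a recursion on prefixes $\pi$ of the label:
\[
\Phi_\pi=\tfrac1{\sqrt2}\cdot\Phi_{\pi0}+\tfrac1{\sqrt2}\cdot\Phi_{\pi1}
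\quad(|\pi|<p),\qquad\Phi_J=\varphi_J\quad(|J|=p).
\]
Each branch makes one recursive call. At every step the two branches reduce to
orthogonal unit vectors, for every $f$. A type system that accepts sums on
these grounds alone therefore has no efficient compiler. The same holds for any
system that accepts all isometric polynomial-time terms.

This does not show that a particular existing system, such as that
of~\cite{PUNQ}, lacks an efficient compiler. Our sum has a short description
only through sharing, and a type system may refuse that sharing. It does show
that a proof of efficient compilation has to use more than unitarity and
running time. One stronger property that suffices, as far as queries are
concerned, is the following.

\begin{proposition}\label{prop:uniform}
Suppose that a $c$-query algorithm maps $\ket J\ket0$ to
$\ket J\otimes\xi_J(f)$, and that $\xi_I(f)\perp\xi_J(f')$ for all $I\ne J$ and
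all $f,f'$. Then any fixed normalised combination $\sum_J\alpha_J\xi_J(f)$ can
be prepared with $c$ queries.
\end{proposition}
\begin{proof}
The spaces $V_J=\operatorname{span}\{\xi_J(f)\}_f$ are mutually orthogonal. So
the map $\ket J\otimes\xi\mapsto\ket0\otimes\xi$, for $\xi\in V_J$, extends to
a unitary independent of $f$. Apply it to
$\sum_J\alpha_J\ket J\otimes\xi_J(f)$.
\end{proof}

Orthogonality for equal arguments thus gives unitarity, while orthogonality for
independent arguments also gives an implementation with no extra queries.

\subsection{\lvec\ and the polynomial method}
The map $x\mapsto\Phi$ is an explicit polynomial of degree at most $2dr$ from
$\{\pm1\}^N$ to a real unit sphere. Our results say that, on uniformly random
inputs, such a map can require $N^{\Omega(1)}$ queries in degree two,
$N^{1-\varepsilon}$ queries in constant degree, and $\Omega(N/\log^3N)$ queries
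in polylogarithmic degree. The same bounds hold for unitary matrices with
polynomial entries, at twice the degree. Indeed, if $e_0$ is a new basis vector,
then $1-(e_0-\Phi)(e_0-\Phi)^{\mathsf T}$ is a reflection for every $x$, and it
maps $e_0$ to $\Phi$. We do not know whether the near-linear bounds also hold
for sampling.

\section{Bibliography}
\begingroup
\renewcommand{\section}[2]{}
\endgroup

\appendix

\section{Detailed proofs of the lemmas in Sections~\ref{sec:terms} and~\ref{sec:family}}

\recap{Typing and reduction}{lem:typing}
A path term is well typed and reduces to its denotation, with linearly many
$\beta$-steps in each summand.

\begin{proof}
Give $f$ the type $\mathcal F_q$ and all other variables the type $\Bool$. Each
$\ve u$ then has type $\Bool$. For a selection $(a_1)\,a_2\,a_3$, this is seen
by instantiating the quantifier in the type of $a_1$ with $\Bool$. By
induction, $\ve e$ has type $\Bool_\ell$. The coins $\ket+$ and $\ket-$ have
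types $\sqrt2\cdot\Bool$ and $0\cdot\Bool$. We obtain the stated type by
applying~\eqref{eq:elim} $h$ times and abstracting.

For the reduction, first substitute $\ve f$ and the $\bit{s_i}$, which are
basis terms. Distributing the applications over the coins gives one summand for
each $c\in\{0,1\}^h$, with coefficient $2^{-h/2}\epsilon(c)$. In each summand,
substitute the $\bit{c_i}$ and proceed through $\ve e$ from the outside. The
current $\ve u$ reduces to a Boolean: in two steps if it is a selection, and by
the hypothesis on $\ve f$ if it is a call. One more $\beta$-step substitutes
that Boolean for $v$. We end with the tuple $\mathrm{out}(f,s,c)$.
\end{proof}

\recap{Circuits with erasure}{lem:erasure}
A circuit followed by an erasure is expressed by a path term, up to an extra
qubit $\ket-$.

\begin{proof}
This is the usual sum over paths. The straight-line term keeps the current
value of each wire, and a phase bit $\pi$. Initially the wires hold $s$ and
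zeros, and $\pi$ is the value $c_0$ of a coin $\ket-$. Constants and selections
express every Boolean gate. So the classical gates update the wires directly,
and a query gate does so with one call.

For a Hadamard gate on a wire with value $a$, take a new coin $\ket+$ with value
$c$. Replace $\pi$ by $\pi\oplus(a\wedge c)$ and give the wire the value $c$.
This matches the matrix entry $(-1)^{ac}/\sqrt2$. The result is the tuple of
the wires outside $W$, followed by $\pi$.

Fix the values of the coins $\ket+$. The final phase bit is $c_0\oplus\pi'$,
where $(-1)^{\pi'}$ is the sign of the corresponding path of $C$, and the wires
do not depend on $c_0$. Summing over $c_0$ gives
$2^{-1/2}\sum_{c_0}(-1)^{c_0}\ket{c_0\oplus\pi'}=(-1)^{\pi'}\ket-$. Summing
over the other coins gives the claim.
\end{proof}

\recap{The summands are easy}{lem:easy}
A polynomial-size circuit with $2dr$ queries maps $\ket I\ket0$ to
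$\ket I\otimes\varphi_I(f)$.

\begin{proof}
The output consists of a bit $b$ and two registers of $2p$ bits. The circuit
has four steps.
\begin{enumerate}
\item Apply Hadamard gates to $b$, to the first register and to the first half
of the second register. If $b=0$, apply them to its second half as well. The
state is
\[
\frac1{\sqrt2}\,\ket0\otimes\frac1K\sum_{k,l}\ket k\ket l
+\frac1{\sqrt2}\,\ket1\otimes\frac1{\sqrt{K\Lambda}}\sum_{k,J}\ket k\ket{J,0}.
\]
\item Multiply each basis vector by the sign
\[
\begin{cases}
(-1)^{(I*k)\cdot l}X_I(k)Y_I(l)&\text{if }b=0,\\
X_I(k)X_J(k)&\text{if }b=1\text{ and }J\ge I,\\
-Y_I(k)Y_J(k)&\text{if }b=1\text{ and }J<I.
\end{cases}
\]
\item If $b=1$ and $J>I$, replace $k$ by $(I+J)*k$. If $b=1$ and $J<I$, apply
$\mathsf H$ to the first register.
\item If $b=1$, replace $(J,0)$ by $(\min(I,J),\max(I,J))$.
\end{enumerate}
By the definitions, the result is $\varphi_I(f)$. It remains to implement the
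steps.

In each case of step~2, the sign is an easily computed sign independent of $f$,
times a product of $2dr$ variables $x_a$. For each factor in turn, compute its
address reversibly, query it with the target in the state $\ket-$, and
uncompute the address. The target is prepared from $\ket0$, and restored to
$\ket0$, by NOT and Hadamard gates. The sign independent of $f$ is applied
using the same target.

The replacements in steps~3 and~4 are injective for each $I$, and both they and
their inverses are computable in polynomial time. So they have polynomial-size
reversible circuits with clean ancillas~\cite{Bennett}: compute the new value,
and use the inverse to uncompute the old one.

Finally, the controlled Hadamard gates come in pairs, because $p$ is even. To
apply one pair, perform twice the following: a Hadamard gate on the first wire,
then a controlled swap of the two wires. This is the identity if the control is
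$0$, and a Hadamard gate on each wire if it is $1$. The conditions do not
involve the target wires, so the control bit can be computed and uncomputed.
\end{proof}

\section{Detailed proofs of the lemmas in Section~\ref{sec:state}}

Write $O$ for the query, a unitary on the space of functions $f\mapsto v(f)$,
and $P_B$ for the projection onto $\Hil_B$. Workspace operators that do not
depend on $f$ commute with all the $E_B$ and $g_{z,J}$. The query commutes with
all the $g_{z,J}$ and $P_B$. By~(Q), $OP_B$ commutes with $E_{B'}$ whenever
$B'\ne B$.

\recap{Sparsity}{lem:sparse}
Each query adds at most one block, and sums with few overlaps have small norm.

\begin{proof}
Initially only the empty set occurs. Operators independent of $f$ create no new
sets. A set occurring in $OP_Bv$ agrees, apart from $B$, with a set occurring
in $v$. Since $Ov=\sum_BOP_Bv$, the first item follows. For the second, the
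Cauchy--Schwarz inequality gives
$\|\sum_J\Pi_Sy_J\|^2\le\nu\sum_J\|\Pi_Sy_J\|^2$, and we sum over $S$.
\end{proof}

\recap{Progress}{lem:progress}
After $T$ queries, $(\sum_z\|\Gamma_zv\|^2)^{1/2}\le2T(T+1)^{(d-1)/2}$.

\begin{proof}
Write $\gamma(v)$ for the left-hand side, and let $\nu=(T+1)^{d-1}$. If $v$ is
constant, then $C_Jg_{z,J}v=g_{z,J}v$ by~(M), so $\gamma(v)=0$. Unitaries
independent of $f$ preserve $\gamma$. It remains to show that each of the $T$
queries increases $\gamma$ by at most $2\sqrt\nu$.

\emph{The commutator.} Let $B=B(t,j)$. For a label $J$ with $j_t=j$, put
\[
C_J^t=\prod_{t'\ne t}\big(1-E_{B(t',j_{t'})}\big),
\qquad\text{so that}\qquad1-C_J=(1-C_J^t)+C_J^tE_B .
\]
The operator $1-C_J^t$ commutes with $OP_B$. If instead $j_t\ne j$, the whole
of $1-C_J$ commutes with $OP_B$. Define
\[
\Theta_{z,B}=\sum_{J:\,j_t=j}C_J^tE_B\,g_{z,J},
\]
and let $\Theta_{z,B}=0$ for the block of remaining addresses. Then
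\begin{equation}\label{eq:comm}
\Gamma_zOv-O\Gamma_zv=\sum_B\big(\Theta_{z,B}\,OP_Bv-O\,\Theta_{z,B}P_Bv\big).
\end{equation}

\emph{One block.} Suppose that every set occurring in $y$ has at most $T$
blocks. We claim that
\begin{equation}\label{eq:theta}
\sum_z\|\Theta_{z,B}\,y\|^2\le\nu\,\|y\|^2 .
\end{equation}
A set occurring in $C_J^tE_Bg_{z,J}y$ has at most $T+1$ blocks in each row, and
it contains $B(t',j_{t'})$ for every $t'\ne t$. As $j_t=j$ is fixed, a given set
occurs for at most $\nu$ labels $J$. By Lemma~\ref{lem:sparse},
\[
\|\Theta_{z,B}\,y\|^2\le\nu\sum_{J:\,j_t=j}\|E_B\,g_{z,J}\,y\|^2
=\nu\sum_{J:\,j_t=j}\|E_B\,\chi^t_{z,J}\,y\|^2 .
\]
The equality holds because the other factors of $g_{z,J}$ are signs that do not
involve $B$. Now $E_B\chi y$ is the Fourier coefficient of $y$ at the monomial
$\chi$, with respect to the variables of $B$. By~(M), different pairs $(z,J)$
give different monomials. Summing over $z$ and using Parseval's identity
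proves~\eqref{eq:theta}.

\emph{All blocks.} Let $v$ be the state just before one of the $T$ queries. By
Lemma~\ref{lem:sparse}, the bound~\eqref{eq:theta} applies to both $P_Bv$ and
$OP_Bv=P_BOv$. The summand for $B$ in~\eqref{eq:comm} takes its values in
$\Hil_B$, so different summands are orthogonal. Therefore
\[
\sum_z\|\Gamma_zOv-O\Gamma_zv\|^2\le\sum_B4\nu\|P_Bv\|^2=4\nu .
\]
Since $O$ is unitary, $\gamma(Ov)\le\gamma(v)+2\sqrt\nu$.
\end{proof}

\section{Detailed proofs of the lemmas in Section~\ref{sec:sampling}}

\recap{Score of the term}{lem:scoreterm}
If $m\ge32$, a measurement of $\Phi(f)$ has expected score at least $3/8$.

\begin{proof}
Let $M$ be a normalised sum of $m$ independent uniform signs. Then
$\Ex M^2=1$, $\Ex M^4=3-2/m$ and $\Ex M^6\le15$. For every real $y$ we have
$\min(y,4)\ge y-y^2/16$. Hence
\[
\Ex\big[M^2\min(M^2,4)\big]\ge3-\frac2m-\frac{15}{16}\ge2 .
\]
The outcome $(0,z)$ has probability $M_z^2/(2K^2)$, and there are $K^2$ values
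of $z$. So the outcomes with $b=0$ contribute at least
$\frac12\cdot\frac24=\frac14$. Their total probability, averaged over $f$, is
$\frac12$. The outcomes with $b=1$ therefore contribute
$\frac12\cdot\frac14=\frac18$.
\end{proof}

\recap{Score of an algorithm}{lem:scorealg}
After $T$ queries, the expected score is at most $\frac14(1+5T/\sqrt m)^2$.

\begin{proof}
Here $d=1$, so each label $J$ has a single block. Write $E_J$ for its averaging
operator. Then $\Gamma_z=\sum_JE_Jg_{z,J}$. By~(M) we have $E_Jg_{z,J}E_J=0$,
and so
\[
\sqrt m\,M_z=\Gamma_z+\Gamma_z^*+R_z,\qquad
R_z=\sum_J(1-E_J)\,g_{z,J}\,(1-E_J).
\]
Each summand of $R_z$ is a contraction that commutes with every $\Pi_S$. It
vanishes on the range of $\Pi_S$ unless $S$ contains the block of $J$. So $R_z$
has norm at most $|S|$ on that range. Operators belonging to different blocks
commute, whence
\[
\Gamma_z\Gamma_z^*-\Gamma_z^*\Gamma_z=\sum_J\big(E_J-g_{z,J}E_Jg_{z,J}\big)\le m .
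\]
Thus $\|\Gamma_z^*y\|\le\|\Gamma_zy\|+\sqrt m\,\|y\|$ for every $y$.

Let $v$ be the final state and $v_z=(\bra{0,z}\otimes1)v$. By
Lemma~\ref{lem:sparse} and the bounds above,
\[
\sqrt m\,\|M_zv_z\|\le2\|\Gamma_zv\|+(\sqrt m+T)\|v_z\| .
\]
Let $\beta=\sum_z\|v_z\|^2\le1$ be the probability that $b=0$, and let
$\tau=T/\sqrt m$. Taking $\ell^2$-norms over $z$ and using
Lemma~\ref{lem:progress}, we get
$(\sum_z\|M_zv_z\|^2)^{1/2}\le\sqrt\beta+5\tau$. The expected score is
therefore at most
\[
\tfrac14\sum_z\|M_zv_z\|^2+\tfrac14(1-\beta)
\le\tfrac14\big((\sqrt\beta+5\tau)^2+1-\beta\big)\le\tfrac14(1+5\tau)^2 .\qedhere
\]
\end{proof}

\recap{Advice}{lem:advice}
With $m=2^n\ge2^{22}$, at most $\sqrt m/250$ queries and at most $m$ qubits of
advice, $\Pr_f[\|Q(f)\|\ge0.273]\le e^{-m/2}$.

\begin{proof}
The operator giving the probability of an outcome has degree at most $2T$ in
$x$, and the score of that outcome has degree at most $2m$. So the entries of
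$Q$ are polynomials of degree at most $4m$.

\emph{Advice of low degree.} Let $y$ be a polynomial of degree at most $100m^2$
with values in the advice space. We claim that
\begin{equation}\label{eq:lowdeg}
\Ex_f\langle y(f),Q(f)y(f)\rangle\le0.266\,\|y\|^2 .
\end{equation}
Let $y_s$ be the average of $y$ over $f_s$. Each monomial involves at most
$100m^2$ of the $m^3$ functions $f_s$. By Parseval's identity, the average over
$s$ of $\|y-y_s\|^2$ is at most $(100/m)\|y\|^2\le(0.005)^2\|y\|^2$.

Now fix $s$, and fix all the functions $f_{s'}$ with $s'\ne s$. Then $y_s$ is a
constant vector. Queries to the fixed functions act by fixed unitaries, which
we may attach to any block of $f_s$. So (Q) holds for $f_s$, and
Lemma~\ref{lem:scorealg} applies with $y_s$, normalised, in the advice
register. Averaging over the fixed functions gives
\[
\|Q_s^{1/2}y_s\|\le\tfrac12\big(1+\tfrac5{250}\big)\|y_s\|\le0.51\,\|y\| .
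\]
Since $Q_s\le1$, we obtain $\|Q_s^{1/2}y\|\le0.51\|y\|+\|y-y_s\|$. Taking the
root mean square over $s$ proves~\eqref{eq:lowdeg}, because $0.515^2<0.266$.

\emph{Moments.} Let $D\le2^m$ be the dimension of the advice space, and put
$a_i=D^{-1}\Ex_f\tr Q(f)^i$. This is the $i$th moment of a nonnegative random
variable, namely a uniformly chosen eigenvalue of $Q(f)$. Let $k=25m$. The
columns of $Q^k$ have degree at most $100m^2$. Summing~\eqref{eq:lowdeg} over
these columns, and using Jensen's inequality, we get
\[
a_{2k+1}\le0.266\,a_{2k}\le0.266\,a_{2k+1}^{2k/(2k+1)} .
\]
Hence $a_{2k+1}\le0.266^{2k+1}$. As $\|Q\|^{2k+1}\le\tr Q^{2k+1}$, Markov's
inequality gives
\[
\Pr_f\big[\|Q(f)\|\ge0.273\big]\le2^m\Big(\frac{0.266}{0.273}\Big)^{50m}
\le2^me^{-1.25m}\le e^{-m/2}.\qedhere
\]
\end{proof}

\end{document}
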